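\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathcal C}
\newcommand{\cq}{\mathcal Q}
\newcommand{\ub}{\overline u}

\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title[Hopf modules over multiplier Hopf monoids]{Hopf modules over multiplier Hopf monoids:\\ a short proof of the fundamental theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the Fundamental Theorem of Hopf modules of B\"ohm and Lack, by which the Hopf modules over a multiplier Hopf monoid form a category equivalent to the braided base category. Coactions are inverted directly from the fusion equation, and the free Hopf module functor is then shown to be fully faithful and essentially surjective. The purity hypothesis and the invertibility of the second fusion morphism are not needed, and closedness can be replaced by an assumption on coequalizers. The same identities yield the existence of the antipode and its compatibility with the multiplication and the comultiplication.
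\end{abstract}

\maketitle

\section{Introduction}

Suppose that a group acts on a vector space graded by the same group, permuting the homogeneous components by translation. Then the whole space can be recovered from a single component. This is an instance of the {\em Fundamental Theorem of Hopf modules} of Larson and Sweedler \cite{LS}: every Hopf module over a Hopf algebra $A$ has the form $X\otimes A$. The classical proof obtains $X$ as the image of an idempotent map on the Hopf module. For the {\em multiplier Hopf algebras} of Van Daele \cite{VD}, which need not have a unit, this idempotent is no longer available.

Over a field, comodules of multiplier Hopf algebras were studied in \cite{VZ,KVZ} and relative Hopf modules in \cite{VZ:Galois}; a Fundamental Theorem covering also the `weak' case is in \cite{B}. B\"ohm and Lack carried the theory to braided monoidal categories in \cite{BL:mba,BL}. The latter paper culminates in a Fundamental Theorem for {\em multiplier Hopf monoids} \cite[Theorem~6.4]{BL}, and our aim is to simplify its proof. We know of no other proof in this generality.

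Much of the work lies in showing that the coaction $VA\to VA$ of a comodule is invertible. In \cite{BL} this uses the antipode as a multiplicative, multiplier-valued morphism (Theorems~3.9 and~3.12), change of base along such morphisms (Proposition~4.5\,(1)), and a substitute for convolution inverses (Lemma~4.6 and Corollary~4.7). The equivalence is then established by calculations with internal homs.

We use none of these constructions. If $t$ is the first fusion morphism and $e$ is the counit, then the morphism $s=e1.t^{-1}$ can be cancelled from equations, and three short calculations with $s$ invert the coaction. Next we show that the free Hopf module functor is fully faithful. Finally, a Hopf module is free on a suitable quotient on which $A$ acts trivially; the internal hom serves only to supply this quotient. The result, Theorem~\ref{thm:main}, has the conclusion of \cite[Theorem~6.4]{BL} under weaker hypotheses. In a last section, on which that proof does not depend, we also recover the two antipode theorems just mentioned.

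Several ingredients come from earlier work. The formulas for the inverse coaction and for the isomorphism $V\cong V^cA$ are those of \cite{BL}, as is Lemma~\ref{lem:free}\,(1). Calculating with the fusion (or pentagon) equation in leg notation is standard for multiplicative unitaries \cite{BS}; see \cite{St,BR} for the braided setting. Over a field, leg notation and cancellation of the antipode both appear in \cite{B}. For unital bimonoids, the full faithfulness of the free Hopf module functor and the role of the quotient by the action are well known: see \cite{Sa,BFS}. Our contribution is the direct argument in Proposition~\ref{prop:inverse}, and the way these unital ideas are made to work without a unit in Proposition~\ref{prop:ff} and Lemma~\ref{lem:free}\,(2).

\section{Background}

\subsection{The setting}
We keep the notation of \cite{BL}. Thus $\cc$ is a braided monoidal category, treated as strict, with unit $I$ and braiding $c$. Juxtaposition is the monoidal product and binds more tightly than composition, which is written $g.f$. Every identity morphism is written $1$. We fix a class $\cq$ of regular epimorphisms containing all isomorphisms and closed under composites and monoidal products. The further conditions imposed on $\cq$ in \cite{BL} play no role here.

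\subsection{Leg notation}
For $f\colon XY\to X'Y'$ and an object $Z$, put
\begin{equation}\label{eq:leg}
f_{13}:=c^{-1}1.1f.c1=1c.f1.1c^{-1}\colon XZY\to X'ZY'.
\end{equation}
The two expressions agree by naturality of $c_{-,Z}$. We say that $f_{13}$ arises by {\em inserting an idle leg}; as a string, $Z$ passes underneath $f$. This operation preserves composites and identities, so it can be applied to any equation. It is also natural in $Z$, so $f_{13}$ commutes with morphisms applied to the idle leg.

More generally, $f_{ij}$ is $f$ applied to the $i$th and $j$th factors of the domain, with all the factors between them idle in the sense of \eqref{eq:leg}. For example, $f_{14}$ commutes with $g_{23}$ if $f$ and $g$ are endomorphisms. Only double subscripts refer to legs; a single subscript is part of a name.

\subsection{Non-degeneracy}\label{sect:nd}
Fix an object $A$. Call $a\colon AM\to N$ {\em left non-degenerate} if every morphism $f\colon Z\to M$ is determined by $a.1f$. Call $b\colon MA\to N$ {\em right non-degenerate} if every such $f$ is determined by $b.f1$. A multiplication $m\colon A^2\to A$ is {\em non-degenerate} if, for all $Y$, the morphism $m1\colon A(AY)\to AY$ is left non-degenerate and $1m\colon (YA)A\to YA$ is right non-degenerate.

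If there is a morphism $e\colon A\to I$ in $\cq$, then $e1\colon AZ\to Z$ and $1e\colon ZA\to Z$ are natural epimorphisms, so the functors $A(-)$ and $(-)A$ are faithful. In particular, the identity of $MA$ is then right non-degenerate.

\begin{lemma}\label{lem:descent}
Let $q\colon Z\to Z'$ be in $\cq$ and let $f\colon Z\to M$.
\begin{enumerate}
\item If $a$ is left non-degenerate and $a.1f=h.1q$, then there is a morphism $f'$ with $f'.q=f$ and $a.1f'=h$.
\item If $b$ is right non-degenerate and $b.f1=h.q1$, then there is a morphism $f'$ with $f'.q=f$ and $b.f'1=h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q$ be the coequalizer of $x$ and $y$. In (1) we have $a.1(f.x)=a.1(f.y)$, so $f.x=f.y$ and $f=f'.q$ for some $f'$. Now cancel $1q$ from $a.1f'.1q=h.1q$. Part (2) is symmetric.
\end{proof}

\subsection{Multiplier bimonoids}
The {\em mirror image} of an equation is obtained by reversing all monoidal products and interchanging the names $t_1\leftrightarrow t_2$ and $t_3\leftrightarrow t_4$. A {\em multiplier bimonoid} \cite{BL:mba} is an object $A$ with morphisms $t_1,t_2\colon A^2\to A^2$ and $e\colon A\to I$ satisfying the following equations and their mirror images, where $t:=t_1$.
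\begin{align}
t_{23}.t_{12}&=t_{12}.t_{13}.t_{23}, & 1e.t&=1e,\label{eq:fusion}\\
t_{2}1.1t&=1t.t_{2}1, & e1.t&=1e.t_2=:m.\label{eq:t2}
\end{align}
The first of these is the {\em fusion equation}. Composing it with $ee1$ shows that $m$ is associative, and composing it with $e11$ gives the {\em short fusion equation}
\begin{equation}\label{eq:short}
t.m1=m1.t_{13}.t_{23}.
\end{equation}
A {\em regular} multiplier bimonoid has further morphisms $t_3,t_4$ such that $(A,t_3,t_4,e)$ is a multiplier bimonoid for the inverse braiding, and such that
$$
e1.t_3.c=m,\qquad 1m.c1.1t=1m.t_{3}1.c1,\qquad t_{2}1.1t_3=1t_3.t_{2}1
$$
and their mirror images hold.

\section{Multiplier Hopf monoids}

\subsection{Standing assumptions}\label{sect:standing}
A {\em multiplier Hopf monoid} is a multiplier bimonoid with $t_1$ and $t_2$ invertible. Until the end of Section~\ref{sect:fthm}, we assume that $A$ is a multiplier bimonoid in which $t=t_1$ is invertible, $m$ is non-degenerate, and $e\in\cq$. Put
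$$
s:=e1.t^{-1}\colon A^2\to A,\qquad m':=m.c^{-1}.
$$
Then $m$ and $s$ lie in $\cq$, and $s.t=e1=m.t^{-1}$.

A {\em coaction} of $t$ on an object $V$ is a morphism $u\colon VA\to VA$ with
\begin{equation}\label{eq:coaction}
t_{23}.u_{12}=u_{12}.u_{13}.t_{23},\qquad 1e.u=1e.
\end{equation}
For instance, $t$ is a coaction on $A$. For an ordinary Hopf algebra with antipode $S$, these morphisms are $t(a\otimes b)=a_{(1)}\otimes a_{(2)}b$, $s(a\otimes b)=S(a)b$ and $u(x\otimes a)=x_{(0)}\otimes x_{(1)}a$.

\begin{lemma}\label{lem:s}
The following identities hold, the first for any coaction $u$.
\begin{align}
s_{23}.u_{12}.u_{13}&=s_{23},\label{eq:su}\\
s_{23}.t_{12}&=s_{23}.t_{13}^{-1},\label{eq:st}\\
s.1s&=s.m'1.\label{eq:sm}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq:su}, cancel $t_{23}$ from
$$
s_{23}.u_{12}.u_{13}.t_{23}=s_{23}.t_{23}.u_{12}=1e1.u_{12}=1e1=s_{23}.t_{23}.
$$
Taking $u=t$ gives \eqref{eq:st}. By \eqref{eq:leg} we have
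\begin{equation}\label{eq:et}
e11.t_{13}^{-1}=1s.c1,
\end{equation}
so composing \eqref{eq:st} with $e1$ gives $s.m1=s.1s.c1$, which is \eqref{eq:sm}.
\end{proof}

\begin{lemma}\label{lem:cancel}
For every object $Y$, the morphism $\ell:=1s.c^{-1}1\colon A(YA)\to YA$ is left non-degenerate. In particular, any $f\colon YA\to YA$ is determined by $1s.f_{13}=\ell.1f.c1\colon YA^2\to YA$.
\end{lemma}

\begin{proof}
By \eqref{eq:t2},
\begin{equation}\label{eq:st2}
1s.t_{2}1=1e1.t_{2}1.1t^{-1}=m1.1t^{-1}.
\end{equation}
Hence $1(s1.1g).t_{2}1=m11.1(t^{-1}1.1g)$ for any $g\colon Z\to AY$. As $m$ is non-degenerate, $s1.1g$ determines $t^{-1}1.1g$, hence $1g$, hence $g$. So $s1$ is left non-degenerate, and then so is $\ell=c^{-1}.s1.1c$.
\end{proof}

\section{Comodules over multiplier Hopf monoids}

\subsection{Comodules}
In this section and the next, $A$ is also regular. A {\em comodule} $(V,v^1,v^3)$ consists of a coaction $u:=v^1$ of $t$, and a coaction $v^3$ of $t_3$ for the inverse braiding, such that
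\begin{equation}\label{eq:comod}
1m.c1.1u=1m.v^{3}1.c1\colon AVA\to VA.
\end{equation}
By naturality $c1.1u=1c^{-1}.u1.1c.c1$, so in the notation \eqref{eq:leg} this reads
\begin{equation}\label{eq:comod-legs}
m'_{23}.u_{12}=m'_{23}.v^3_{13}.
\end{equation}

\begin{proposition}\label{prop:inverse}
For any comodule, the coaction $u$ is invertible.
\end{proposition}

\begin{proof}
By \eqref{eq:sm} and \eqref{eq:comod-legs}, we have on $VA^3$
$$
s_{23}.s_{34}.v^3_{13}
=s_{23}.m'_{23}.v^3_{13}
=s_{23}.m'_{23}.u_{12}
=s_{23}.u_{12}.s_{34}.
$$
Precomposed with $c^{-1}11$, this says that
$$
\ell.1(1s.v^{3}1)=(s_{23}.u_{12}.c^{-1}1).11s.
$$
Lemma~\ref{lem:descent}\,(1), with $a=\ell$ and $q=1s$, therefore gives $\ub\colon VA\to VA$ with
\begin{equation}\label{eq:ubar}
s_{23}.\ub_{13}=s_{23}.u_{12}.
\end{equation}
Now $s_{23}.(\ub.u)_{13}=s_{23}.u_{12}.u_{13}=s_{23}$ by \eqref{eq:su}, so $\ub.u=1$ by Lemma~\ref{lem:cancel}.

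For the other composite, calculate on $VA^3$:
\begin{align*}
s_{34}.t_{24}^{-1}.u_{12}
&=s_{34}.t_{23}.u_{12} &&\text{by \eqref{eq:st}}\\
&=u_{12}.s_{34}.u_{13}.t_{23} &&\text{by \eqref{eq:coaction}}\\
&=u_{12}.s_{34}.\ub_{14}.t_{23} &&\text{by \eqref{eq:ubar} with leg 2 idle}\\
&=u_{12}.s_{34}.t_{23}.\ub_{14}\\
&=s_{34}.u_{12}.t_{24}^{-1}.\ub_{14} &&\text{by \eqref{eq:st}.}
\end{align*}
In the first and last expressions, leg 3 is idle until $s_{34}$ is applied. So Lemma~\ref{lem:cancel}, with $Y=VA$, gives the first equality in
$$
t_{23}^{-1}.u_{12}=u_{12}.t_{23}^{-1}.\ub_{13}=t_{23}^{-1}.u_{12}.(u.\ub)_{13};
$$
the second is \eqref{eq:coaction}. Composing with $1e1.t_{23}$ gives $1e1=u.\ub.1e1$, whence $u.\ub=1$.
\end{proof}

\section{The fundamental theorem of Hopf modules}\label{sect:fthm}

\begin{definition}[{\cite[Definition 6.1]{BL}}]
A {\em Hopf module} is a comodule $(V,u,v^3)$ with morphisms $v_2\colon VA\to VA$ and $v_3\colon AV\to AV$, such that the {\em action} $v:=1e.v_2$ lies in $\cq$ and equals $e1.v_3.c$, and such that
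\begin{gather}
v_{2}1.1t_2=1t_2.1c^{-1}.v_{2}1.1c.v_{2}1,\label{eq:v2}\\
1v_3.t_{3}1=t_{3}1.c1.1v_3.c^{-1}1.1v_3,\label{eq:v3}\\
v_{2}1.1t_3=1t_3.v_{2}1,\qquad 1v_3.t_{2}1=t_{2}1.1v_3,\notag\\
u.v1=v1.u_{13}.t_{23},\qquad v^3.v1=v1.1t_3.v^3_{13}.\label{eq:Hopf}
\end{gather}
A {\em morphism of Hopf modules} is a morphism of $\cc$ commuting with $u$, $v^3$, $v_2$ and $v_3$.
\end{definition}

The {\em free} Hopf module on an object $X$ is $XA$, with $u=1t$, $v^3=1t_3$, $v_2=1t_2$ and $v_3=c1.1t_3.c^{-1}1$, so that $v=1m\in\cq$. Once $X$ is braided to the left, each required equation is an axiom of $A$, or the short fusion equation for $t_1$ or $t_3$, multiplied by $X$. This defines a functor $(-)A$ from $\cc$ to the category of Hopf modules.

\begin{lemma}\label{lem:morphisms}
The action of a Hopf module is associative. A morphism $f$ of $\cc$ between Hopf modules which commutes with $v$ and $u$ is a morphism of Hopf modules.
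\end{lemma}

\begin{proof}
Put $v':=v.c^{-1}$. Composing \eqref{eq:v2} and \eqref{eq:v3} with $1e1$ gives
$$
v1.1t_2=v_2.v1,\qquad 1v'.t_{3}1=v_3.1v'.
$$
Composing the first of these with $1e$ gives $v.1m=v.v1$. Since $v1$ and $1v'$ are epimorphisms, the two equations also show that $f$ commutes with $v_2$ and $v_3$. It commutes with $v^3$ by \eqref{eq:comod} and the right non-degeneracy of $1m$.
\end{proof}

From now on only $v$ and $u$ are needed.

\begin{proposition}\label{prop:ff}
The functor $(-)A$ is fully faithful.
\end{proposition}

\begin{proof}
It is faithful by Section~\ref{sect:nd}. If $f\colon XA\to YA$ is a morphism of Hopf modules, then
$$
1e1.f1.1t=1e1.1t.f1=1m.f1=f.1m=f.1e1.1t,
$$
so that $(1e.f)1=f.1e1$. Lemma~\ref{lem:descent}\,(2), with $b$ the identity and $q=1e$, gives $g\colon X\to Y$ with $g1=f$.
\end{proof}

\begin{lemma}\label{lem:free}
For a Hopf module $V$, put $\omega:=v.u^{-1}\colon VA\to V$.
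\begin{enumerate}
\item We have $\omega.v1=\omega.1e1$.
\item Suppose that $p\colon V\to X$ and $n\colon XA\to V$ satisfy $p.v=p.1e$ and $n.p1=\omega$, and that $p1\colon VA\to XA$ is an epimorphism. Then $n$ is an isomorphism of Hopf modules.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:Hopf} and associativity,
$$
\omega.v1=v.v1.t_{23}^{-1}.u_{13}^{-1}=v.1m.t_{23}^{-1}.u_{13}^{-1}
=v.1e1.u_{13}^{-1}=\omega.1e1.
$$

(2) Put $\varphi:=p1.u\colon VA\to XA$. By \eqref{eq:coaction},
\begin{equation}\label{eq:phi}
1t.\varphi1=\varphi1.u_{13}.t_{23}.
\end{equation}
Compose this with $1e1$. Since $1e.\varphi=p.1e=p.v$, we obtain by \eqref{eq:Hopf}
$$
1m.\varphi1=p1.v1.u_{13}.t_{23}=\varphi.v1.
$$
Lemma~\ref{lem:descent}\,(2), with $b=1m$ and $q=v$, gives $k\colon V\to XA$ with $k.v=\varphi=1m.k1$. Thus $k$ commutes with the actions. By \eqref{eq:Hopf}, equation \eqref{eq:phi} now reads $1t.k1.v1=k1.u.v1$, so $k$ commutes with the coactions too. It is therefore a morphism of Hopf modules. Finally
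$$
n.k.v=n.p1.u=\omega.u=v,\qquad k.n.p1=k.v.u^{-1}=p1,
$$
and $v$ and $p1$ are epimorphisms, so $n=k^{-1}$.
\end{proof}

Recall that $\cc$ is {\em closed} if every functor $X(-)$ has a right adjoint $[X,-]$.

\begin{theorem}[The fundamental theorem of Hopf modules]\label{thm:main}
Let $A$ be a regular multiplier bimonoid in $\cc$ with $t_1$ invertible, $m$ non-degenerate and $e\in\cq$. Assume one of the following.
\begin{itemize}
\item[(a)] $\cc$ is closed and, for every Hopf module $V$, the transpose $w\colon V\to[A,V]$ of $v.(v^1)^{-1}.c\colon AV\to V$ is an epimorphism $p\colon V\to V^c$ followed by a monomorphism $i\colon V^c\to[A,V]$.
\item[(b)] For every Hopf module $V$, the pair $v,1e\colon VA\to V$ has a coequalizer $p\colon V\to V^c$ which is preserved by the monoidal product with $A$.
\end{itemize}
Then $(-)A$ is an equivalence from $\cc$ to the category of Hopf modules. Its inverse is $(-)^c$, given on morphisms by $h^c.p=p.h$.
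\end{theorem}

\begin{proof}
We verify the hypotheses of Lemma~\ref{lem:free}\,(2) with $X=V^c$. In case (a), the functor $(-)A\cong A(-)$ on $\cc$ is left adjoint to $[A,-]$, so $p1$ is an epimorphism. Under this adjunction $w$ corresponds to $\omega$. If $n$ corresponds to $i$, then $i.p=w$ becomes $n.p1=\omega$. Lemma~\ref{lem:free}\,(1) becomes $w.v=w.1e$, and cancelling $i$ gives $p.v=p.1e$. In case (b), $p1$ is the coequalizer of $v1$ and $1e1$, so $n$ exists by Lemma~\ref{lem:free}\,(1).

In both cases $n\colon V^cA\to V$ is an isomorphism of Hopf modules. So the fully faithful functor $(-)A$ is an equivalence, and its inverse sends $h\colon V\to W$ to the unique $h^c$ with $h^c1=n^{-1}.h.n$. Since
$$
(h^c.p)1=n^{-1}.h.\omega=n^{-1}.\omega.h1=(p.h)1,
$$
we have $h^c.p=p.h$.
\end{proof}

\begin{remark}
Theorem~6.4 of \cite{BL} is case (a) with the additional assumptions that $t_2$ is invertible, that $p$ is a strong epimorphism, and that $i$ is {\em $A$-pure}, meaning that $i1\colon V^cA\to[A,V]A$ is a monomorphism. In the category of modules over any commutative ring, both (a) and (b) hold automatically, with no flatness assumption on $A$.
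\end{remark}

\section{The antipode}

We finish by deducing Theorems~3.9 and~3.12 of \cite{BL}; regularity is no longer assumed. The converse in part (1) below is a shortened form of the argument given there.

An {\em $\mathbb M$-morphism} from $A$ to $A$ is a pair $s_1,s_2\colon A^2\to A$ with $m.1s_1=m.s_{2}1$. The components of the comultiplication are $d_1:=m1.t_{13}\colon A^3\to A^2$ and its mirror image $d_2$. Mirror images now also interchange $s_1$ and $s_2$.

\begin{theorem}
Let $A$ be a multiplier bimonoid with $m$ non-degenerate and $e,d_1,d_2\in\cq$.
\begin{enumerate}
\item $A$ is a multiplier Hopf monoid if and only if there is an $\mathbb M$-morphism with $d_1=t_1.1s_1.t_{2}1$ and $d_2=t_2.s_{2}1.1t_1$. Necessarily $s_1=e1.t_1^{-1}$ and $s_2=1e.t_2^{-1}$, and these lie in $\cq$.
\item This $\mathbb M$-morphism is a morphism of multiplier bimonoids
$$
(A,c.t_2.c^{-1},c.t_1.c^{-1},e)\to(A,t_1,t_2,e).
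$$
That is, the following equations and their mirror images hold, where $s=s_1$ and $t=t_1$:
$$
s.1s=s.m'1,\qquad e.s=ee,\qquad ss.1c1.(c.t.c^{-1})t=s1.1t.1s1.
$$
\end{enumerate}
\end{theorem}

\begin{proof}
The hypotheses are invariant under mirror images, so it suffices to prove one of each mirror pair of assertions.

(1) If $t_1$ and $t_2$ are invertible, define $s_1$ and $s_2$ as stated. Composing \eqref{eq:st2} with $t$ gives $t.1s_1.t_{2}1=d_1$, by \eqref{eq:short}. Composing it instead with $m$ gives $m.1s_1.t_{2}1=m.1e1=m.s_{2}1.t_{2}1$, and so $m.1s_1=m.s_{2}1$.

Conversely, given such an $\mathbb M$-morphism, we have
$$
m.1e1=e1.d_1=m.1s_1.t_{2}1=m.(s_2.t_2)1.
$$
Hence $s_2.t_2=1e$, and symmetrically $s_1.t=e1$. By \eqref{eq:t2} it follows that $1s_1.t_{2}1.1t=m1$, so $t$ is a monomorphism by non-degeneracy. The regular epimorphism $d_1$ factors through this monomorphism, which is therefore invertible, and $s_1=e1.t^{-1}$.

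(2) The first equation is \eqref{eq:sm}, and the second follows from $1e.t=1e$. For the third, naturality and \eqref{eq:et} give $ss.1c1.c11=1s.c1.s_{23}=e11.t_{13}^{-1}.s_{23}$. Thus
\begin{align*}
ss.1c1.c11.tt
&=e11.t_{13}^{-1}.s_{23}.t_{12}.t_{34}\\
&=e11.s_{23}.t_{14}^{-1}.t_{13}^{-1}.t_{34} &&\text{by \eqref{eq:st}}\\
&=e11.s_{23}.t_{34}.t_{13}^{-1} &&\text{by \eqref{eq:fusion} with leg 2 idle}\\
&=s1.1t.1s1.c11 &&\text{by \eqref{eq:et}.}
\end{align*}
Precomposing with $c^{-1}11$ completes the proof.
\end{proof}

\end{document}
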